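\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

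\begin{document}

\title{The Brill--Noether theorem for strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brill--Noether theorem holds for the general curve in every
non-hyperelliptic component of every stratum of holomorphic or meromorphic abelian
differentials of genus at least four. This curve also has the syzygies of a general
canonical curve. The same holds for at least one component of every stratum of
primitive $k$-differentials. The proof finds a reducible curve on a K3 surface
that deforms into all of these components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

We work over $\CC$. Let $\mu=(m_1,\dots,m_n)$ be a tuple of nonzero integers with sum
$2g-2$. The stratum $\Omega\cM_g(\mu)$ consists of the pairs $(C,\omega)$, where $C$ is a
smooth curve of genus $g$ and $\omega$ is a differential whose zeros and poles have
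orders $m_1,\dots,m_n$. When $n$ is small, few curves carry such a differential. For
$\mu=(2g-2)$ they are the curves with a \emph{subcanonical point}, and they form a
locus of codimension $g-2$ in $\cM_g$.

The basic measure of how special a curve is comes from the varieties
$W^r_d(C)\subset\Pic^d(C)$ of line bundles with at least $r+1$ sections. By the
Brill--Noether theorem of Griffiths and Harris \cite{GH}, on a general curve $W^r_d(C)$
has dimension
\[
 \rho(g,r,d)=g-(r+1)(g-d+r)
\]
whenever $g-d+r\ge 0$, and it is empty if this number is negative. It is natural to ask
whether the theorem remains true for the general curve in a component of a stratum.
It fails for the hyperelliptic components. In this paper we show that there is no
other exception.

\subsection{The difficulty with limit linear series}

The usual proofs of the Brill--Noether theorem degenerate to a rational curve with $g$
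elliptic tails, or to a chain of elliptic curves. Neither suits the stratum
$\Omega\cM_g(2g-2)$. A degeneration of the first kind with the zero on the rational
component is excluded by a residue obstruction \cite[Lemma~3.6]{BCGGM}. A chain with the
zero at one end has a tail of genus two attached at a limit Weierstrass point, and curves
with such a tail lie in the Brill--Noether divisors \cite{EH}. We therefore use curves
that are far from compact type.

\subsection{Motivation via K3 surfaces}

Lazarsfeld \cite{Laz} proved the Brill--Noether theorem using curves on a K3 surface.
His argument needs only that the class of the curve is not a sum of two moving
classes. This leaves room for a reducible curve $G\cup R$, where $R$ is a smooth rational
curve, since $R$ does not move. Such curves are also well adapted to strata. On a
rational component there are differentials with any divisor of the right degree, so
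all prescribed zeros and poles can be placed there. If $G$ is connected, a single
equation on residues suffices for smoothing. We take $G$ of genus two, which allows us to
reach both spin parities from the same curve.

\subsection{Typical curves and canonical unions}

We write $K_{p,q}(C,\omega_C)$ for the Koszul cohomology of the canonical ring
\cite{Green}.

\begin{df}\label{df:typical}
A smooth curve $C$ of genus $g\ge4$ is \emph{typical} if it has the following properties.
\begin{itemize}
\item[(1)] \textbf{(Brill--Noether)} For all $r\ge0$ and $d\le g+r$, the variety $W^r_d(C)$
has dimension $\rho(g,r,d)$ if $\rho(g,r,d)\ge0$, and is empty otherwise.
\item[(2)] \textbf{(Syzygies)} $K_{\lfloor g/2\rfloor,1}(C,\omega_C)=0$.
\end{itemize}
\end{df}

Property (2) holds for a general curve by Voisin's theorem \cite{Vo1,Vo2}, and it determines
all graded Betti numbers of the canonical curve.

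\begin{df}\label{df:union}
Let $G$ be a smooth curve of genus two. Let $D\subset G$ be an effective divisor of degree
$g-1$ that contains a canonical divisor of $G$, and choose an embedding
$D\hookrightarrow\PP^1$. The curve $X=G\cup_D\PP^1$ obtained by gluing along $D$ is a
\emph{canonical union} of genus $g$.
\end{df}

A canonical union has arithmetic genus $g$, and its singularities are planar double
points. It is nodal when $D$ is reduced. Its dualizing sheaf has degree $g+1$ on $G$ and
degree $g-3$ on $\PP^1$, so it is ample for $g\ge4$.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $g\ge4$, and let $\mathcal H$ be a non-hyperelliptic connected component of a stratum
$\Omega\cM_g(\mu)$ of holomorphic or meromorphic differentials. For a general point
$(C,\omega)\in\mathcal H$, the curve $C$ is typical.
\end{thm}

A $k$-differential is a meromorphic section of $\omega_C^{\otimes k}$. It is
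\emph{primitive} if it is not a power of a differential of lower order.

\begin{thm}\label{thm:k}
Let $g\ge4$ and $k\ge2$, and let $\mu$ be a tuple of nonzero integers with sum $k(2g-2)$.
The stratum of primitive $k$-differentials of type $\mu$ has a component whose general
curve is typical.
\end{thm}

\subsection{Related work}

Bullock \cite{Bullock} determined the Weierstrass gap sequence of a general subcanonical
point. Divisors of Brill--Noether type are used by Chen, Costantini and M\"oller \cite{CCM}
to study the Kodaira dimension of strata. The work closest to ours is that of Bud
\cite{Bud}. He shows that, with few exceptions, strata are not contained in pointed
Brill--Noether divisors, and that many pointed Brill--Noether loci of a general point of a
stratum have the expected dimension. To our knowledge the statement for all $r$ and $d$ and
all components was open. Barros \cite{Barros} used pencils on K3 surfaces to prove that
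strata of small genus are uniruled.

Our proof draws on the following earlier ideas. The vector bundle method is Lazarsfeld's
\cite{Laz}, and G\'omez \cite{Gomez} applied it to singular integral curves. The use of
Mukai's symplectic form \cite{Mukai} to bound $\dim W^r_d$ on \emph{every} curve of a linear
system is due to Bayer \cite{Bayer}, under a hypothesis which makes all these curves
integral. We give a direct version of that argument for our reducible curves. The
smoothing construction and its residue condition are the two-level case of the
plumbing of Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}. The effect of
regluing a neck on the spin parity is known, see \cite{CSS,Wong}, and we include the short
proof that we need.

\subsection{Applications}

A typical curve has gonality $\lfloor (g+3)/2\rfloor$ and Clifford index
$\lfloor (g-1)/2\rfloor$, and it satisfies Green's conjecture. The case $\mu=(2g-2)$ of
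Theorem~\ref{thm:main} thus gives the following.

\begin{cor}
For $g\ge4$ and either parity, the general non-hyperelliptic curve with a subcanonical
point of that parity satisfies the Brill--Noether theorem and Green's conjecture.
\end{cor}

By Lanneau's classification \cite{Lanneau}, a stratum of primitive quadratic differentials
with at most simple poles has at most one non-hyperelliptic component when $g\ge5$. Hence
Theorem~\ref{thm:k} gives a complete answer in that case as well.

\begin{cor}
For $g\ge5$, the general curve in each non-hyperelliptic component of each stratum of
primitive quadratic differentials with at most simple poles is typical.
\end{cor}

For the remaining strata of $k$-differentials, whose components are studied in \cite{AA},
we do not treat every component. We also do not address the Gieseker--Petri theorem, which
is false for some of the components in Theorem~\ref{thm:main}; see Example~\ref{exa:petri}.

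\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the components of strata and extends the notion of a
typical curve to singular curves. In Section~\ref{sec:k3} we use a K3 surface to produce a
typical canonical union. In Section~\ref{sec:plumb} we smooth it into the strata and prove
the two theorems. Section~\ref{sec:plumb} uses Section~\ref{sec:k3} only through
Corollary~\ref{cor:nodal}.

\section{Components of strata and limits of special curves}\label{sec:prelim}

From now on $g\ge4$ and $e=g-1$.

\subsection{Components of strata}\label{subsec:comp}

Let $\gamma$ be a smooth simple closed curve avoiding the zeros and poles of a differential
$\omega$. Its winding number $\Ind(\gamma)$ is the degree of the map
$\omega(\gamma')/|\omega(\gamma')|$ to the unit circle. If all $m_j$ are even, the
\emph{parity} of $\omega$ is
\begin{equation}\label{eq:arf}
 \sum_{i=1}^g\bigl(\Ind(\alpha_i)+1\bigr)\bigl(\Ind(\beta_i)+1\bigr)\pmod 2,
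\end{equation}
where the simple closed curves $\alpha_i,\beta_i$ form a symplectic basis of homology.
Parity is also defined if the zeros have even orders and the poles are two simple poles.
In that case one truncates the two half-infinite cylinders, glues their boundaries, and
takes the parity of the resulting holomorphic differential of genus $g+1$. In these two
cases we say that $\mu$ is of \emph{spin type}.

We use the classification of Kontsevich and Zorich \cite[Theorem~1]{KZ} and of Boissy
\cite[Theorem~1.2]{Boissy} in the following form. A stratum of genus $g\ge4$ is nonempty
unless its only pole is a simple pole. If it is nonempty and $\mu$ is not of spin type, it has
exactly one non-hyperelliptic component. If $\mu$ is of spin type, it has exactly two, one
of each parity. The curves in a hyperelliptic component are hyperelliptic. Strata of
$k$-differentials are smooth for all $k\ge1$ \cite{BCGGMk}, so their connected components
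are irreducible.

\subsection{Typical singular curves}

If $\rho(g,r,d)\ge0$ and $d\le g+r$, then $W^r_d(C)$ is nonempty of dimension at least
$\rho(g,r,d)$ for every smooth curve \cite{ACGH}. By Serre duality, and since the case $r=0$
is trivial, property (1) of Definition~\ref{df:typical} is equivalent to
\begin{equation}\label{eq:BN}
 \dim W^r_d(C)\le\rho(g,r,d)\qquad\text{for } 1\le r\le d\le g-1 .
\end{equation}
Here and below, a negative bound on the dimension means that the set is empty. By
semicontinuity, the curves that are not typical form a closed subset of $\cM_g$.

Let $\cC_g$ be the algebraic stack of connected reduced Gorenstein projective curves of
arithmetic genus $g$ with ample dualizing sheaf. It is locally of finite type and contains
$\overline{\cM}_g$ as an open substack. We call a curve in $\cC_g$ \emph{typical} if it is
not in the closure of the set of smooth curves that are not typical. This agrees with
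Definition~\ref{df:typical} for smooth curves, and it is a Zariski open condition in families.

\subsection{Cautionary examples}

\begin{exa}\label{exa:petri}
(\emph{The Petri map need not be injective}) Let $\omega$ be holomorphic of even parity, with
divisor $2Z$. The theta characteristic $\theta=\cO_C(Z)$ has two independent sections $s_1,s_2$, and
$s_1\otimes s_2-s_2\otimes s_1$ lies in the kernel of
$H^0(\theta)\otimes H^0(\theta)\to H^0(\omega_C)$. So no curve in an even holomorphic component
satisfies the Gieseker--Petri theorem. In particular, Theorem~\ref{thm:main} cannot be
proved by bounding the tangent spaces of $W^r_d$ at all points.
\end{exa}

\begin{exa}
(\emph{Genus three}) For $g=3$ the divisor $D$ in Definition~\ref{df:union} is canonical. If
it is reduced, the stable model of $X$ is $G$ with two conjugate points identified. This
is a limit of hyperelliptic curves, so our method needs $g\ge4$.
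\end{exa}

\section{Canonical unions on a K3 surface}\label{sec:k3}

The goal of this section is the following statement.

\begin{thm}\label{thm:union}
For every $g\ge4$ there is a typical canonical union of genus $g$.
\end{thm}

\subsection{Construction of the surface}

Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface
\cite[Corollary~2.9]{Morrison}. Choose a K3 surface $S$ with
\[
 \Pic(S)=\ZZ L\oplus\ZZ R,\qquad L^2=2,\quad L\cdot R=e,\quad R^2=-2 .
\]
After a sign change and reflections in $(-2)$-classes, we may assume that $L$ is nef. Put
$H=L+R$, so that $H^2=2g-2$.

\begin{lm}\label{lm:surface}
The following properties hold.
\begin{itemize}
\item[(i)] The classes $L$ and $H$ are ample and base point free, and $R$ is the class of a
smooth rational curve.
\item[(ii)] There is no decomposition $H=A+B+T$ with $h^0(A)\ge2$, $h^0(B)\ge2$ and
$h^0(T)\ge1$.
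\item[(iii)] There is a smooth curve $G\in|L|$ such that $G\cup R\in|H|$ is a canonical union.
\end{itemize}
\end{lm}

\begin{proof}
For a class $A=aL+bR$ we have
\begin{equation}\label{eq:disc}
 (A\cdot L)^2-2A^2=b^2(e^2+4).
\end{equation}
Hence no $(-2)$-class is orthogonal to $L$, and $L$ is ample. By Riemann--Roch, $R$ is
represented by an effective divisor. Some irreducible component $A$ of it has $b\ne0$. Since
$A^2\ge-2$, equation \eqref{eq:disc} gives $A\cdot L\ge e=R\cdot L$. So the divisor equals $A$,
and it is a smooth rational curve. Now $H$ is ample because $H\cdot R=e-2>0$. An ample
class on a K3 surface is base point free unless it has degree one on a curve of square
zero \cite{SD}. As $e^2+4$ is not a square, \eqref{eq:disc} shows that no nonzero class has square
zero. This proves (i).

We have $h^0(bR)\le1$ for all $b$. If $A=aL+bR$ were effective with $a<0$, then
$bR=A+|a|L$ would have at least two sections. Thus effective classes have $a\ge0$, and
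classes with at least two sections have $a\ge1$. Since $H$ has $a=1$, statement (ii) follows.

The system $|L|$ defines a finite double cover $\pi\colon S\to\PP^2$ branched along a smooth
sextic. The restriction $\pi|_R$ is birational onto its image, since otherwise
$R=\pi^*(\pi(R))$ would be a multiple of $L$. The image is a rational plane curve of degree
$e\ge3$, so it has a singular point $P$. The scheme-theoretic fiber of $\pi|_R$ over $P$ has
length at least two. It is contained in $\pi^{-1}(P)$, which has length two, so
$\pi^{-1}(P)\subset R$. A general line through $P$ is transverse to the sextic. Its preimage
$G$ is a smooth curve of genus two, on which $\pi^{-1}(P)$ is a canonical divisor. The
divisor $D=G\cap R$ has degree $e$ and contains $\pi^{-1}(P)$, which proves (iii).
\end{proof}

For the rest of this section, $X=G\cup R$ is a curve as in (iii). We do not need $G$ and $R$ to
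be transverse.

\subsection{Balanced sheaves}

By a \emph{rank one sheaf} on $X$ we mean a torsion-free coherent sheaf $F$ of rank one on
each component. Its dual is
\[
 F^*=\mathcal{H}om_X(F,\omega_X)=\mathcal{E}xt^1_S(F,\cO_S).
\]
Since $X$ is Gorenstein, we have $F^{**}=F$ and $h^0(F^*)=h^1(F)$. For a component $Y$ of $X$, let
$F_Y\subset F$ be the largest subsheaf supported on $Y$. It is a line bundle on $Y$. We call
$F$ \emph{balanced} if
\[
 \chi(F)\le0,\qquad \chi(F_G)\le0,\qquad \chi(F_R)\le0 .
\]

\begin{lm}\label{lm:generated}
If $F$ is balanced and $h^0(F)\ge2$, then both $F$ and $F^*$ are generated by global sections
outside a finite set.
\end{lm}

\begin{proof}
Let $Y$ and $Y'$ be the two components, in either order. A line bundle with $\chi\le0$ on a
smooth curve of genus at most two has at most one section. Hence $h^0(F_Y)\le1$, and some section of $F$
is nonzero at the generic point of $Y'$.

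Suppose that all sections of $F^*$ vanish at the generic point of $Y'$. Then every map
$F\to\omega_X$ factors through $M=F/F_{Y'}$, which is a line bundle on $Y$. By duality,
$h^1(M)=h^1(F)\ge h^0(F)\ge2$. Since $\chi(M)\ge\chi(F)$, we also get $h^0(M)\ge h^0(F)\ge2$.
No line bundle on a smooth curve of genus at most two has both properties.
\end{proof}

\subsection{Lazarsfeld--Mukai bundles}

Let $F$ be balanced with $\chi(F)=d+1-g$ and $h^0(F)=r+1\ge2$. Put $V=H^0(F)$, and let
$F'\subset F$ be the subsheaf generated by $V$. By Lemma~\ref{lm:generated} it has finite
colength $c$. Define $N$ by the exact sequence
\begin{equation}\label{eq:LM}
 0\to N\to V\otimes\cO_S\to F'\to0 .
\end{equation}
Since $F'$ is pure of dimension one, $N$ is locally free of rank $r+1$. Its dual $E=N^\vee$ fits
into the exact sequence
\begin{equation}\label{eq:LMdual}
 0\to V^\vee\otimes\cO_S\to E\to (F')^*\to0 .
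\end{equation}
We have $c_1(E)=H$ and $\operatorname{Hom}(E,\cO_S)=H^0(N)=0$. Moreover $F^*\subset(F')^*$ has
colength $c$, and $H^1(\cO_S)=0$. So Lemma~\ref{lm:generated} shows that $E$ is generated by
global sections outside a finite set.

\begin{lm}\label{lm:simple}
The following properties hold.
\begin{itemize}
\item[(i)] The bundle $N$ is simple, and $\dim\Ext^1(N,N)=2\rho(g,r,d-c)$.
\item[(ii)] There are only finitely many subspaces $\Lambda\subset H^0(E)$ of dimension $r+1$
such that the determinant of $\Lambda\otimes\cO_S\to E$ has divisor $X$.
\end{itemize}
\end{lm}

\begin{proof}
Let $I$ be a nonzero torsion-free sheaf on $S$ that is globally generated outside a
finite set. Then either $h^0(\det I)\ge2$ or $I^{\vee\vee}$ is trivial. Indeed, $\det I$ is also
generated outside a finite set. If it has only one section up to scale, this section
vanishes nowhere. Then any sections of $I$ that form a basis at the generic point
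trivialize $I^{\vee\vee}$.

Suppose moreover that $I\subset E$ and that $I$ has rank at most $r$. We claim that
$I^{\vee\vee}$ is trivial. Let $J$ be the quotient of $E/I$ by its torsion. It is generated
outside a finite set and has no nonzero map to $\cO_S$, so $h^0(\det J)\ge2$. We have
$H=c_1(I)+c_1(J)+T$ with $T$ effective or zero. By Lemma~\ref{lm:surface}(ii) we get
$h^0(\det I)\le1$, and the claim follows.

If $E$ had a non-scalar endomorphism, then by subtracting an eigenvalue we would get a
nonzero endomorphism with vanishing determinant. By the claim its image $I$ has trivial double
dual. This contradicts $\operatorname{Hom}(E,\cO_S)=0$. So $E$ and $N$ are simple. By
\eqref{eq:LM}, the Mukai vector of $N$ is $v=(r+1,-H,g-(d-c)+r)$, and therefore
$\dim\Ext^1(N,N)=v^2+2=2\rho(g,r,d-c)$. This proves (i).

Let $\Lambda\subset H^0(E)$ be any subspace of dimension $r+1$, and let $I$ be the subsheaf it generates.
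If $I$ had rank at most $r$, the claim would give $h^0(I)\le r$, which is absurd. Hence the
determinant defines a morphism
\[
 \Gr(r+1,H^0(E))\to|H|
\]
on the whole Grassmannian. It pulls $\cO(1)$ back to the Pl\"ucker line bundle, so it is
finite. This proves (ii).
\end{proof}

\subsection{The dimension bound}

Let $T$ be a smooth affine variety, and let $\cA$ be a coherent sheaf on $S\times T$ that is
flat over $T$. For $t\in T$, let $\kappa$ be the Kodaira--Spencer map from the tangent space at $t$
to $\Ext^1_S(\cA_t,\cA_t)$. Mukai's two-form is
\[
 \tau_\cA(v,v')=\tr\bigl(\kappa(v)\circ\kappa(v')\bigr)\in H^2(S,\cO_S)\cong\CC .
\]
Up to a constant, it is a K\"unneth component of the second Chern character of $\cA$, defined
by means of the Atiyah class. In particular it is additive in short exact sequences of
$T$-flat sheaves. See \cite[Sections~10.1 and~10.3]{HL}.

\begin{lm}\label{lm:isotropic}
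If $\cA$ is a flat family of rank one sheaves on $X$, regarded as a sheaf on $S\times T$, then
$\tau_\cA=0$.
\end{lm}

\begin{proof}
We may shrink $T$. For $Y=G,R$, let $\cL_Y$ be the restriction of $\cA$ to $Y\times T$ modulo
torsion. After shrinking $T$ it is a line bundle. There is an exact sequence
\[
 0\to\cA\to\cL_G\oplus\cL_R\to\mathcal Q\to0
\]
with $\mathcal Q$ supported on $\operatorname{Sing}(X)\times T$. Filter $\mathcal Q$ by the powers of
the ideal of the finite set $\operatorname{Sing}(X)$. After shrinking $T$ again, the graded pieces are
constant families. Thus $\mathcal Q$ is flat and $\tau_{\mathcal Q}=0$.

Let $M$ be a fiber of $\cL_Y$. The Kodaira--Spencer map of $\cL_Y$ factors through
$\Ext^1_Y(M,M)$. So the products defining $\tau_{\cL_Y}$ factor through
$\Ext^2_Y(M,M)=H^2(Y,\cO_Y)=0$. The lemma follows by additivity.
\end{proof}

\begin{lm}\label{lm:quot}
For a rank one sheaf $M$ on $X$, the Quot scheme of subsheaves of $M$ of colength $c$ has
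dimension at most $c$.
\end{lm}

\begin{proof}
Let $p\in X$ have multiplicity $\nu\le2$. For a general local function $x$ vanishing at $p$, the
completion of $M$ at $p$ is a free $\CC[[x]]$-module of rank $\nu$. Its $\CC[[x]]$-submodules of
colength $j$ form a variety of dimension $(\nu-1)j$. So a point where the quotient has length
$j\ge1$ contributes at most $j$ parameters if it is singular, and one parameter, its
position, if it is smooth.
\end{proof}

\begin{prop}\label{prop:dim}
Let $r\ge1$ and $d\le g-1$. Let $\cF$ be a flat family of balanced sheaves on $X$ with
$\chi=d+1-g$ and $h^0\ge r+1$, parameterized by a nonempty variety $T$. Suppose that each
isomorphism class occurs only finitely many times. Then $\dim T\le\rho(g,r,d)$.
\end{prop}

\begin{proof}
We may assume that $T$ is smooth, affine and irreducible, and that $h^0(\cF_t)$ is
constant. Since $\rho$ decreases with $r$, we may assume that this constant is $r+1$. After
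shrinking $T$, the direct image of $\cF$ is free, and the cokernel of the evaluation map
$\cO_{S\times T}^{\,r+1}\to\cF$ is flat over $T$, of some length $c$. The sequences \eqref{eq:LM}
then form an exact sequence of flat families
\[
 0\to\cN\to\cO_{S\times T}^{\,r+1}\to\cF'\to0 .
\]
By Lemma~\ref{lm:isotropic} and additivity, $\tau_\cN=-\tau_{\cF'}=0$. The trace pairing on
$\Ext^1(\cN_t,\cN_t)$ is nondegenerate by Serre duality, and the image of the
Kodaira--Spencer map of $\cN$ is isotropic for it. By Lemma~\ref{lm:simple}(i), this map has rank at
most $\rho(g,r,d-c)$.

The Kodaira--Spencer map is the differential of the classifying morphism from $T$ to the
algebraic space of simple sheaves on $S$ \cite{AK,Mukai}. As we are in characteristic zero, some
nonempty fiber $T_0$ of this morphism satisfies
\[
 \dim T_0\ge\dim T-\rho(g,r,d-c).
\]
For $t\in T_0$ the bundles $\cN_t$ are isomorphic to a fixed bundle $N$. By \eqref{eq:LM}, the
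sheaf $\cF'_t$ is determined by the subspace $H^0(\cF_t)^\vee\subset H^0(N^\vee)$, whose
determinant has divisor $X$. By Lemma~\ref{lm:simple}(ii), the sheaves $\cF'_t$ with $t\in T_0$
fall into finitely many isomorphism classes. Finally, $\cF_t$ is determined by the subsheaf
$\cF_t^*\subset(\cF'_t)^*$ of colength $c$. By Lemma~\ref{lm:quot} and the finiteness hypothesis,
$\dim T_0\le c$. Therefore
\[
 \dim T\le\rho(g,r,d-c)+c=\rho(g,r,d)-rc\le\rho(g,r,d). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:union}}

Suppose that $X$ is not typical. Then there is a family $\cX\to B$ of curves in $\cC_g$ over a
smooth curve, with special fiber $X$, whose other fibers are smooth and all violate the same
condition. This is either \eqref{eq:BN} for a fixed pair $(r,d)$, or property (2) of
Definition~\ref{df:typical}.

Consider the first case, and put $\chi_0=d+1-g\le0$. After an \'etale base change, the family has a
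section $\sigma$ through the smooth locus. We use the theorem of Esteves
\cite[Theorem~A]{Esteves} for the polarization
$\omega_{\cX/B}^{\otimes(-\chi_0)}\oplus\cO_\cX^{\,2g-3}$. It states that the $\sigma$-quasistable
torsion-free rank one sheaves of Euler characteristic $\chi_0$ on the fibers are parameterized by
an algebraic space $J$ that is proper over $B$ and carries a universal sheaf \'etale
locally. Over a smooth fiber, $J$ is the Picard variety of degree $d$. Quasistable sheaves
are semistable, which on $X$ means that
\[
 \chi(F_Y)\le\frac{\deg(\omega_X|_Y)}{2g-2}\,\chi_0\qquad\text{for }Y=G,R .
\]
In particular they are balanced. The locus $W\subset J$ where $h^0\ge r+1$ is closed, hence proper
over $B$. Its general fiber is nonempty of dimension greater than $\rho(g,r,d)$, so the same
holds for its special fiber. An affine \'etale chart of that fiber contradicts
Proposition~\ref{prop:dim}.

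Thus $X$ is not a limit of smooth curves violating \eqref{eq:BN}. It follows that a general
curve $C\in|H|$, which is smooth by Lemma~\ref{lm:surface}(i), satisfies \eqref{eq:BN}. So $C$ has
Clifford index $\lfloor(g-1)/2\rfloor$. By Aprodu and Farkas \cite{AF}, building on
\cite{Vo1,Vo2}, Green's conjecture holds for every smooth curve on a K3 surface. Hence
$K_{p,1}(C,\omega_C)=0$ for $p=\lfloor g/2\rfloor$.

We pass from $C$ to $X$ by Green's hyperplane section argument \cite{Green}. Since
$H^1(S,qH)=0$ for all $q\in\ZZ$, the canonical ring of any curve in $|H|$ is the quotient of
$\bigoplus_q H^0(S,qH)$ by a nonzerodivisor of degree one. So the canonical rings of $X$ and $C$
have the same Hilbert function and the same graded Betti numbers. In particular
$h^0(\omega_X^{\otimes2})=3g-3$, and the complex
\[
 \textstyle\bigwedge^{p+1}H^0(\omega)\to\bigwedge^{p}H^0(\omega)\otimes H^0(\omega)
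 \to\bigwedge^{p-1}H^0(\omega)\otimes H^0(\omega^{\otimes2})
\]
is exact for $X$. These complexes for the fibers of $\cX$ form a complex of vector bundles on
$B$, so they are exact for the nearby fibers too. This excludes the second case. \qed

\begin{cor}\label{cor:nodal}
There are a smooth curve $G$ of genus two and distinct points $x_1,\dots,x_e\in G$, with
$x_1+x_2$ a canonical divisor, that have the following property. For general
$y_1,\dots,y_e\in\CC\subset\PP^1$, the stable curve $X_y$ obtained by gluing each $x_i$ to
$y_i$ is typical.
\end{cor}

\begin{proof}
Let $G\cup_D\PP^1$ be a typical canonical union. We may assume that $D$ is embedded in
$\CC\subset\PP^1$. The divisor $D$ lies in the image of $|\omega_G|\times\Sym^{e-2}G$, whose
general point is a reduced divisor. So $D$ is the special fiber of a relative divisor
$\cD\subset G\times B$ over a smooth affine curve, whose other fibers are reduced and contain a
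canonical divisor. Extend the function that embeds $D$ in $\CC$ to a function on $\cD$. After
shrinking $B$, it embeds $\cD$ in $\PP^1\times B$. Gluing $G\times B$ to $\PP^1\times B$ along $\cD$
gives a flat family of canonical unions with nodal general fiber. This fiber is typical
by openness. Now keep $G$ and the $x_i$ fixed, vary the $y_i$, and use openness again.
\end{proof}

\section{Smoothing into the strata}\label{sec:plumb}

Fix $G$ and $x_1,\dots,x_e$ as in Corollary~\ref{cor:nodal}, and a holomorphic differential
$\omega$ on $G$ with divisor $x_1+x_2$. Put $\kappa_1=\kappa_2=2$ and $\kappa_i=1$ for $i\ge3$, so that $\omega$ has order
$\kappa_i-1$ at $x_i$. The polynomial
\[
 Q(x)=\prod_{i=1}^e(x-y_i)^{\kappa_i+1}
\]
has degree $2g$. Let $k\ge1$, and let $\mu=(m_1,\dots,m_n)$ have sum $k(2g-2)$. For distinct points
$z_1,\dots,z_n\in\PP^1\setminus\{y_1,\dots,y_e\}$ there is a $k$-differential $q$ on $\PP^1$, unique
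up to scale, with divisor
\[
 \sum_{j=1}^n m_jz_j-k\sum_{i=1}^e(\kappa_i+1)y_i .
\]
Near each $y_i$ choose a $k$-th root $\eta_i$ of $q$, and let $r_i=\Res_{y_i}\eta_i$. The
\emph{residue condition} is
\begin{equation}\label{eq:res}
 r_1+\dots+r_e=0 .
\end{equation}
For $k=1$ it is the global residue condition of \cite{BCGGM}, with $G$ on the upper level.

\subsection{Plumbing construction}\label{subsec:plumb}

Assume \eqref{eq:res}. We recall the construction of \cite[Theorem~4.5]{BCGGM} in this
situation. Since it does not modify $q$, it applies to every $k$.

By \cite[Proposition~4.2]{BCGGM} there are local coordinates $u_i$ at $x_i$ and $v_i$ at $y_i$ with
\[
 \omega=u_i^{\kappa_i}\,\frac{du_i}{u_i},\qquad
 \eta_i=\bigl(-v_i^{-\kappa_i}+r_i\bigr)\frac{dv_i}{v_i}.
\]
Choose $\varepsilon>0$ so small that the coordinate discs of radius $2\varepsilon$ are defined, are
disjoint, and contain no $z_j$. By \eqref{eq:res} there is a differential $\xi$ on $G$ that has at
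most simple poles at the $x_i$, with residues $-r_i$, and no other poles. By
\cite[Theorem~4.3]{BCGGM}, for small $t$ there are holomorphic embeddings $\varphi_{i,t}$ of the
annulus $\{\varepsilon/2<|u|<\varepsilon\}$ into $G$ with the following properties. They depend
holomorphically on $t$, they are given by $u_i=u$ for $t=0$, and
\[
 \varphi_{i,t}^*(\omega+t^2\xi)=\bigl(u^{\kappa_i}-t^2r_i\bigr)\frac{du}{u}.
\]
Remove from $G$ the discs enclosed by these annuli, and remove from $\PP^1$ the discs
$\{|v_i|\le\varepsilon/2\}$. Join the two pieces by the necks
\[
 A_{i,t}=\{(u,v):\ uv=t^{2/\kappa_i},\ |u|<\varepsilon,\ |v|<\varepsilon\},
\]
attached by $\varphi_{i,t}$ at one end and by $v_i=v$ at the other. This defines a flat
family of curves $C_t$, with $C_0=X_y$ and $C_t$ smooth for $t\ne0$. On $A_{i,t}$ we have
\begin{equation}\label{eq:neck}
 \bigl(u^{\kappa_i}-t^2r_i\bigr)\frac{du}{u}=t^2\bigl(-v^{-\kappa_i}+r_i\bigr)\frac{dv}{v}.
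\end{equation}
So $(\omega+t^2\xi)^k$, the $k$-th powers of the forms \eqref{eq:neck}, and $t^{2k}q$ glue to a $k$-differential $q_t$
on $C_t$. For small $t\ne0$ it has no zeros or poles on the part coming from $G$, because
$\omega$ has none on the closure of that part. It has none on the necks, because $\eta_i$ has
none on $\{0<|v_i|<\varepsilon\}$. Thus $q_t$ has type $\mu$.

\subsection{Solving the residue condition}

\begin{lm}\label{lm:residue}
Let $y_1,\dots,y_e$ be general. If $k=1$, assume that $\Omega\cM_g(\mu)$ is nonempty. Then the
points $z_j$ and the roots $\eta_i$ can be chosen so that \eqref{eq:res} holds and $q_t$ is
primitive.
\end{lm}

\begin{proof}
If $k=1$ and all $m_j$ are positive, then \eqref{eq:res} is the residue theorem on $\PP^1$.

Suppose that $k=1$ and that the poles have total order $p\ge2$. For small parameters $\delta_j$,
consider
\[
 q=\prod_{m_j>0}(x-z-\delta_j)^{m_j}\prod_{m_j<0}(1-\delta_jx)^{m_j}\,\frac{dx}{Q(x)} .
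\]
The sum $\Phi(z,\delta)$ of its residues at the $y_i$ is holomorphic in $(z,\delta)$. For $\delta=0$ we
have $q=(x-z)^{2g-2+p}\,dx/Q(x)$. Expanding at infinity in powers of $x-z$ gives
\[
 \Phi(z,0)=h_{p-1}(a_1-z,\dots,a_{2g}-z),
\]
where $a_1,\dots,a_{2g}$ are the roots of $Q$ with multiplicity and $h_{p-1}$ is the complete
homogeneous symmetric polynomial. This has degree $p-1\ge1$ in $z$. Its value at $z=y_i$ is a
nonzero polynomial in $y$, since it is positive when all $y_l-y_i$ with $l\ne i$ are positive.
So for general $y$ it has a root $z^*$ different from all $y_i$. Choose the $\delta_j$ distinct,
nonzero and small. By Rouch\'e's theorem, $\Phi(\,\cdot\,,\delta)$ has a root near $z^*$. The
corresponding differential $q$ has the required divisor and satisfies \eqref{eq:res}.

Now let $k\ge2$, and let $\zeta$ be a primitive $k$-th root of unity. Put $z_j=z+\delta_j$. Outside
a small disc around $z$ that contains the $z_j$, the differential $q$ has the single-valued root
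\[
 \eta=(x-z)^{2g-2}\prod_{j=1}^n\Bigl(1-\frac{\delta_j}{x-z}\Bigr)^{m_j/k}\frac{dx}{Q(x)} .
\]
Take $\eta_i=\eta$ for $i<e$ and $\eta_e=\zeta\eta$, and again let $\Phi(z,\delta)=\sum_ir_i$. By
the residue theorem,
\[
 \Phi(z,0)=(\zeta-1)\Res_{y_e}\frac{(x-z)^{2g-2}\,dx}{Q(x)} .
\]
Since $e\ge3$, the point $y_e$ is a double root of $Q$. So $\Phi(z,0)$ has an isolated zero at the
point $z^*$ defined by
\[
 \frac{1}{y_e-z^*}=\sum_{i<e}\frac{\kappa_i+1}{2g-2}\cdot\frac1{y_e-y_i}.
\]
The sum has at least two terms, so for general $y$ the point $z^*$ is finite and different from
all $y_i$. As before, Rouch\'e's theorem gives a solution of \eqref{eq:res} with distinct
points $z_j$ near $z^*$. Consider a loop in $C_t$ that passes from $G$ to $\PP^1$ through the first neck,
avoids the small disc, and returns through the last neck. Along this loop a $k$-th root of
$q_t$ is multiplied by $\zeta^{-1}$. Hence $q_t$ is primitive.
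\end{proof}

\subsection{Changing the parity}

Let $k=1$. Since $\kappa_1=2$, the form \eqref{eq:neck} on the first neck is invariant under
$u\mapsto-u$. Cut $C_t$ along a circle $\alpha=\{|u|=\text{const}\}$ in that neck, and reglue after this
half turn. We obtain another differential $(C'_t,q'_t)$ of type $\mu$. Equivalently, we replace the
equation $uv=t$ of the first neck by $uv=-t$. So the curves $C'_t$ also degenerate to $X_y$.

\begin{lm}\label{lm:parity}
If $\mu$ is of spin type, then $q_t$ and $q'_t$ have opposite parities.
\end{lm}

\begin{proof}
Suppose first that all $m_j$ are even. The curve $\alpha$ does not separate $C_t$. Choose a
symplectic basis of simple closed curves with $\alpha_1=\alpha$, such that $\beta_1$ crosses $\alpha$ once
and the other curves are disjoint from it. On the neck we have $q_t=f(u)\,du/u$ with
$f(u)=u^2-t^2r_1$. The function $f$ has no zero on the neck and is close to $u^2$ at its outer
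end, so it has winding number two along $\alpha$. Hence $\Ind(\alpha_1)=\pm2$.

We obtain a symplectic basis of $C'_t$ by keeping all curves except $\beta_1$, and letting
$\beta_1$ make an additional half turn while it crosses the neck. This does not change the total
rotation of its tangent vector with respect to $du/u$. Since $f$ is even, the total variation of
the argument of $f$ along $\beta_1$ changes by $\pm2\pi$. So $\Ind(\beta_1)$ changes by one, and the sum
\eqref{eq:arf} changes by $\Ind(\alpha_1)+1$, which is odd.

If $\mu$ has two simple poles, the regluing takes place away from the two half-infinite
cylinders. The same argument then applies to the associated surfaces of genus $g+1$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:k}]
Choose $y$ general enough for both Corollary~\ref{cor:nodal} and Lemma~\ref{lm:residue}. The
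construction of Section~\ref{subsec:plumb} gives primitive $k$-differentials $(C_t,q_t)$ of type
$\mu$ such that $C_t$ converges to $X_y$ in $\overline{\cM}_g$. Since $X_y$ is typical, so is $C_t$
for small $t\ne0$. The component of the stratum containing $(C_t,q_t)$ is irreducible, so its
points with typical underlying curve form a dense Zariski open subset. This proves
Theorem~\ref{thm:k}.

Now let $k=1$. A typical curve is not hyperelliptic, because $\rho(g,1,2)<0$. So $(C_t,q_t)$ lies
in a non-hyperelliptic component. If $\mu$ is not of spin type, this is the only such
component by Section~\ref{subsec:comp}. If $\mu$ is of spin type, then $C'_t$ is typical for small
$t\ne0$ as well, and by Lemma~\ref{lm:parity} the differential $(C'_t,q'_t)$ lies in the other
non-hyperelliptic component. Thus every non-hyperelliptic component contains a point with
typical underlying curve, and Theorem~\ref{thm:main} follows.
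\end{proof}

\end{document}
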